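# One-level Schwarz methods for time-harmonic waves converge in an almost optimal number of iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of GMRES iterations for one-level Schwarz preconditioners, uniformly in the wavenumber $k$ and the number of subdomains. For the restricted additive Schwarz method with perfectly matched layers and subdomains of size $H$, the count is essentially $k\|A^{-1}\|/H$, where $A$ is the Helmholtz operator. For nontrapping scattering in a lossless medium, subdomains of boundedly many wavelengths give $O(k^{1+\varepsilon})$ iterations. Subdomains of polylogarithmically many wavelengths give $O(H^{-1}\log k)=o(k)$ iterations, which is optimal up to the logarithm. For impedance transmission conditions we prove weak scalability for every positive absorption, and an almost linear bound without absorption. The impedance results cover general decompositions, rough media, Maxwell's equations and finite elements.

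## 1. Introduction

Let
$$A=-\Delta-k^2n(x)-\mathrm ik\sigma(x),\qquad \sigma\ge0 .$$
A one-level Schwarz method moves information by one subdomain per iteration. If waves travel a distance $\ell$ before they are absorbed or escape, one cannot expect fewer than about $\ell/H$ iterations. We ask whether this count is attained. For $\sigma>0$ this is the question of weak scalability. For lossless media and $H\approx1/k$, it asks whether $O(k^d)$ parallel local solves converge in $O(k)$ iterations.

### 1.1 Previous results

*With absorption.* Bootland, Dolean, Kyriakis and Pestana [1] proved weak scalability of the stationary impedance method on strips. In two dimensions they need the absorption, overlap and subdomain size together to be large enough, and the iteration can diverge for small $\sigma$. Maxwell waveguides are studied in [2].

For general covers, Graham, Spence and Zou [3] obtained field-of-values bounds when the absorption is sufficiently *large*; see [4] for variable coefficients. The damped operator is known to be a uniformly good preconditioner for the undamped one when the absorption is sufficiently *small* [5]. As noted in [3], these results cannot be combined to treat the undamped problem.

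*Without absorption.* The theory of the overlapping impedance method in [6] rests on assumptions about impedance-to-impedance maps. Source-transfer methods have been analysed for constant coefficients [7, 8]. The strongest result for variable media is that of Galkowski, Gong, Graham, Lafontaine and Spence [9]. They prove rapid convergence of restricted additive Schwarz with perfectly matched layers (RAS–PML), for a decomposition that stays **fixed** as $k\to\infty$.

Xie et al. [10, 11] ran RAS–PML with $O(k^d)$ subdomains and observed $O(k)$ iterations. This count is empirical: the convergence theorem in [11] assumes stability and contraction. Two-level methods provably need $O(1)$ or $O(\log k)$ iterations, but their coarse problem is itself a Helmholtz system with at least of order $k^d$ unknowns [11, 12].

### 1.2 The main theorem

Let $B$ be a bounded operator on a complex Hilbert space and let $0<\tau<1$. Define $\operatorname{it}(B,\tau)$ as the least degree of a polynomial $p$ with $p(0)=1$ and $\|p(B)\|\le\tau$. GMRES reduces every residual by the factor $\tau$ within this many steps. We always take $B=AM$, where $M$ is the preconditioner.

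Fix $d\ge2$, $0<a<1/(6d^2)$, $b=\frac12+2a$ and $b'\in(b,1)$. The reference cubes are
$$I=[-\tfrac12-a,\tfrac12+a]^d,\qquad S=(-b,b)^d,\qquad Q=(-b',b')^d .$$
Here $S$ is the overlapping subdomain and $Q\setminus S$ is its PML. Fix a smooth $\chi\ge0$, supported in $I$ and even in each variable, whose integer translates sum to $1$. Fix $g_0>0$ and an integer $p\ge3$, and put
$$g(t)=g_0\operatorname{sgn}(t)(|t|-b)_+^p,\qquad \gamma_i=1+\mathrm ig'(x_i),\qquad \Delta_\gamma=\sum_i(\gamma_i^{-1}\partial_i)^2 .$$

Let $\Omega=\prod_i(0,N_iH)$, with arbitrary positive integers $N_i$, and give $A$ Dirichlet conditions. Assume that $n$ is continuous with $0<n_-\le n\le n_+$, that $0\le\sigma\in L^\infty$, and that $A$ is invertible. Set
$$\ell=k\|A^{-1}\|_{L^2\to L^2}.$$

For $j\in\mathbb Z^d$, transport the reference objects by $x\mapsto H(j+x)$ to obtain $I_j,S_j,Q_j,\chi_j$. Let $A_j$ be $A$ with $\Delta$ replaced by the transported $\Delta_\gamma$, on $Q_j\cap\Omega$ with Dirichlet conditions. The RAS–PML preconditioner is
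$$Mf=\sum_j\chi_jA_j^{-1}\big(f|_{Q_j\cap\Omega}\big).$$

**Theorem 1.** *Let $\nu=1/(2p+24)$ and*
$$\theta=(kH)^{-\nu}+H\|\sigma\|_\infty+kH\sup_{|x-y|\le H}|n(x)-n(y)|,\qquad \rho=2+\ell/H .$$
*There are $\theta_0,C>0$, depending only on $n_\pm$ and the reference data, such that for $\theta\le\theta_0$ all local problems are well posed and, on $L^2(\Omega)$,*
$$\operatorname{it}(AM,\tau)\le C\rho^{\,1+C\theta}\log(\rho/\tau).$$

The global geometry of the rays enters only through $\ell$. For example, $\sigma\ge\sigma_0>0$ gives $\ell\le1/\sigma_0$, whatever the size of $\Omega$.

**Corollary 2.** *Fix $\Omega$. Let $n$ be smooth, nontrapping and constant near $\partial\Omega$. Let $\sigma\ge0$ be continuous and positive near $\partial\Omega$; it may vanish outside this absorbing layer. The following hold for large $k$.*

1. *For each $\varepsilon>0$ there is $K_\varepsilon$ such that $K_\varepsilon\le kH\le2K_\varepsilon$ implies $\operatorname{it}(AM,\tau)\le C_\varepsilon k^{1+\varepsilon}\log(2/\tau)$.*
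2. *If $k^{-1}(\log k)^{1/\nu}\le H\le(k\log k)^{-1/2}$, then $\operatorname{it}(AM,\tau)\le CH^{-1}\log(k/\tau)$. For fixed $\tau$ this is $o(k)$.*

*Proof.* Reflect the problem to a torus. Every ray meets $\{\sigma>0\}$. By the Rauch–Taylor theorem [13], the energy of solutions of $nu_{tt}-\Delta u+\sigma u_t=0$ then decays at a uniform exponential rate. Taking the Laplace transform gives $\ell=O(1)$. Now apply Theorem 1 with $\theta\le(kH)^{-\nu}+CH+CkH^2$. In case 2, $\theta=O(1/\log k)$, so $\rho^{C\theta}=O(1)$. ∎

The second bound is sharp up to the logarithm.

**Proposition 3.** *Suppose that $n$ and $\sigma$ are constant on a ball $B_{2R}\subset\Omega$, with $\sigma R\le1$. Then $\operatorname{it}(AM,\tau)\ge R/(2\sqrt d\,H)$ for $\tau<\tau_0(d,n_-)$.*

*Proof.* Let $v=e^{\mathrm i\zeta x_1}$ with $\zeta^2=k^2n-\mathrm ik\sigma$. Then $A^*v=0$ in the ball and $|\operatorname{Im}\zeta|\le\sigma/(2\sqrt n)$. Take $f=v1_{B_R}$. If $p(0)=1$ and $\deg p<R/(2\sqrt dH)$, then $p(AM)f=f-Au$ with $u$ compactly supported in $B_{2R}$. Pairing with $v$ gives $\|p(AM)f\|\ge\|f\|^2/\|v\|_{L^2(B_{2R})}\ge\tau_0\|f\|$. ∎

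### 1.3 Impedance transmission conditions

Now let $\Omega$ be any bounded Lipschitz domain, with a possibly empty Dirichlet part $\Gamma_D$ of its boundary. Let $\mathsf d=\nabla$ (Helmholtz) or $\mathsf d=\operatorname{curl}$ (Maxwell), and let $v_T$ be the trace or tangential trace. For a Lipschitz domain $U\subset\Omega$ put
$$a_U(u,v)=\int_U\big(\mathcal A\,\mathsf du\cdot\overline{\mathsf dv}-(k^2n+\mathrm ik\sigma)u\cdot\bar v\big)-\mathrm ik\int_{\partial U}u_T\cdot\bar v_T,$$
$$\|v\|_U^2=k^{-2}\|\mathsf dv\|^2_{L^2(U)}+\|v\|^2_{L^2(U)}+k^{-1}\|v_T\|^2_{L^2(\partial U)} .$$
The coefficients $\mathcal A,n$ are real, symmetric, measurable, bounded and uniformly positive. The scalar $\sigma$ satisfies $0\le\sigma\le k$.

Let $V(U)$ be the space of functions of finite norm with $v_T=0$ on $\Gamma_D$. Alternatively, let it be the Lagrange or Nédélec subspace of fixed degree on a shape-regular simplicial mesh of width $O(1/k)$ that resolves the subdomains and $\Gamma_D$. In the discrete case, multiplication by a function means multiplying each degree of freedom by the function's value at a fixed point of the mesh entity carrying it.

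Cover $\Omega$ by Lipschitz subdomains $\Omega_j$, at most $N_0$ of which contain any point. Take Lipschitz weights $0\le\chi_j\le1$ vanishing on $\Omega\setminus\Omega_j$, with $|\nabla\chi_j|\le1/\delta$ and $\sum\chi_j^2\ge1/N_0$. Every partition of unity satisfies the last condition.

Let $A:V\to V^*$ be the operator of $a_\Omega$, where $V^*$ is the antidual of $V=V(\Omega)$. Let $A_j$ be the operator of $a_{\Omega_j}$ with $\sigma$ replaced by $\sigma+s$, where $0\le s\le k$. The preconditioner of [3] is $M=\sum_j\chi_jA_j^{-1}\chi_j$, and $AM$ acts on $V^*$.

**Theorem 4.** *The following hold with constants depending on $d$, $N_0$, the bounds on $\mathcal A$ and $n$, and the finite element constants, and otherwise only as stated.*

*(a) If $s=0$ and $\sigma\ge\sigma_0>0$, then $\operatorname{it}(AM,\tau)\le C\log(2/\tau)$, where $C$ depends on a positive lower bound for $\sigma_0\delta$. This lower bound may be arbitrarily small.*

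*(b) Let $A$ be invertible, with $\sigma=0$ allowed, and put $\ell=k\|A^{-1}\|_{V^*\to V}$. There is $\beta_0>0$ such that, if $\beta=1/(s\delta)\le\beta_0$, then*
$$\operatorname{it}(AM,\tau)\le C\rho^{\,1+C\beta}\log(\rho/\tau),\qquad\rho=2+s\ell .$$

*(c) The bound in (a) also holds, on $L^2(\Omega)$, for the Helmholtz method of [1]. Here $\mathcal A=1$, $s=0$, and $\Omega=(0,X)\times\Sigma$ has Dirichlet walls and impedance ends. The $\Omega_j$ are slabs, and only consecutive ones have intersecting closures. The preconditioner is $Mf=\sum\chi_jA_j^{-1}(f|_{\Omega_j})$, at the continuous level. The $\chi_j(x_1)$ form a smooth partition of unity, vanish near $\Omega\setminus\Omega_j$, and also satisfy $|\chi_j''|\le\delta^{-2}$.*

Parts (a) and (c) show that, with GMRES, the largeness assumptions of [1, 3] are unnecessary. Part (b) bridges the gap between [3] and [5]. For instance, suppose $\ell=O(1)$ and $k^{-1}\log k\le\delta\le1$. Then $s=\delta^{-1}\log k$ gives $O(\delta^{-1}\log^2k)$ iterations for the undamped problem at fixed tolerance.

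**Scope.** All upper bounds concern GMRES. We do not prove convergence of the unaccelerated iteration used in [11]. Theorem 1 is at the continuous level, as in [1, 9], and its outer absorbing layer is a potential rather than a PML. The exponent $1/\nu$ is not optimised, and the experiments in [11] use much thinner layers.

### 1.4 Method

The field of values of $AM$ may contain $0$. We instead construct a region joining $0$ to $\infty$ on which $(AM+z)^{-1}$ is controlled. The iteration count is essentially the exponential of the hyperbolic distance between these two points. It is almost linear in $\rho$ if the region is almost a half-plane near $0$.

For RAS–PML we find this region by reducing the method to single rays. On a ray it is a Markov chain with renewal times. These times yield a corrector that prevents the geometric-optics error from accumulating over the many iterations.

Several ingredients are classical. Conformal acceleration of the Neumann series goes back to Kublanovskaya, and related GMRES bounds appear in [14, 15, 16]. The ray picture of RAS–PML comes from [9]. Probabilistic interpretations of Schwarz methods go back to P.-L. Lions. We also use Morawetz multipliers, Córdoba–Fefferman wave packets, complex-scaled Green's functions as in [7], Després' energy method, and commutator estimates as in [3].

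We write $X\lesssim Y$ for $X\le CY$ with an admissible constant $C$.

## 2. From resolvent bounds to iteration counts

Hyperbolic metrics are normalised to curvature $-1$.

**Lemma 5.** *Let $\mathcal D$ be a connected open subset of the Riemann sphere containing $0$ and $\infty$. Suppose $\|f\|\le\Lambda\|(B+z)f\|$ for all $f$ and all finite $z\in\mathcal D$. Let $D$ be the hyperbolic distance from $0$ to $\infty$ in $\mathcal D$. Then there are polynomials $p_m$ of degree at most $m$, with $p_m(0)=1$, such that*
$$\|p_m(B)\|\le\|B\|\Lambda e^{D}\exp(-me^{-D}).$$

*Proof.* The set of finite $z\in\mathcal D$ where $B+z$ is invertible is nonempty and open. It is relatively closed by the uniform bound, so it is all of $\mathcal D\setminus\{\infty\}$. In particular $\mathcal D$ stays at distance at least $1/\Lambda$ from the spectrum of $-B$, and so is hyperbolic.

Choose a covering map $\Psi$ from the unit disc onto $\mathcal D$ with $\Psi(0)=\infty$ and $\Psi(t)=0$, where $t=\tanh(D/2)$. The function
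$$R(w)=(B+\Psi(w))^{-1}=\sum_{l\ge1}R_lw^l,$$
set to $0$ at poles of $\Psi$, is holomorphic and bounded by $\Lambda$. Hence $\|R_l\|\le\Lambda$. Near $0$ we have $R=\sum_{i\ge0}(-B)^i\Psi^{-i-1}$ and $1/\Psi=O(w)$. So $R_l$ is a polynomial in $B$ of degree less than $l$.

Put $p_m(B)=1-B\sum_{l\le m}R_lt^l$. Since $R(t)=B^{-1}$, we get $\|p_m(B)\|\le\|B\|\Lambda t^{m+1}/(1-t)$. Finally, $1-t\ge e^{-D}$. ∎

**Lemma 6.** *Let $C_0\ge\max(1,\|B\|)$. The constants below depend only on $C_0$.*

*(a) If $\|f\|\le C_0(1+z^{-1/2})\|(B+z)f\|$ for all $f$ and all $z>0$, then $\operatorname{it}(B,\tau)\le C\log(2/\tau)$.*

*(b) Let $\rho\ge2$, let $\theta>0$ be sufficiently small, and suppose that for all $f$*
$$\|f\|\le C_0\rho\|Bf\|,\tag{1}$$
$$\|f\|\le C_0(1+z^{-2})\big(\|(B+z)f\|+\theta\|f\|\big)\qquad(z>0),\tag{2}$$
$$(\operatorname{Re}z)\|f\|\le C_0\|(B+z)f\|+C_0|z|(\theta+|z|)\|f\|\qquad(\operatorname{Re}z>0,\ |z|\le1/C_0).\tag{3}$$
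*Then $\operatorname{it}(B,\tau)\le C\rho^{1+C\theta}\log(\rho/\tau)$.*

*Proof.* (a) Choose $z_*>0$ with $C_0(1+z_*^{-1/2})z_*\le\frac12$. Perturbing from $z_*$ gives a uniform lower bound for $B+z$ on $[0,z_*]$, and hence on $[0,\infty)$. This bound persists on a fixed connected neighbourhood of $[0,\infty]$. Apply Lemma 5.

(b) We take $\mathcal D=\mathcal D_0\cup\mathcal D_1\cup\mathcal D_2$. On $\mathcal D_0=\{|z|<1/(2C_0\rho)\}$, (1) gives $\|f\|\le2C_0\rho\|(B+z)f\|$.

Assume $2C_0\theta\le\frac12$, let $\omega=\arccos(2C_0\theta)$, and set
$$\mathcal D_1=\{z:|\arg(1/z-4C_0)|<\omega\}.$$
On $\mathcal D_1$ we have $|z|\le1/(4C_0)$ and $\operatorname{Re}(1/z)\ge2C_0\theta/|z|+2C_0$. Equivalently, $\operatorname{Re}z\ge2C_0|z|(\theta+|z|)$. So (3) gives $\|f\|\le|z|^{-2}\|(B+z)f\|$ there.

Let $z_2=1/(4C_0+1)$. For small $\theta$, (2) gives a uniform lower bound on a fixed connected neighbourhood $\mathcal D_2$ of $[z_2,\infty]$. Altogether $\Lambda\lesssim\rho^2$.

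Let $z_1=1/(4C_0+4C_0\rho)$. The distance from $0$ to $z_1$ in $\mathcal D_0$ is at most $\log3$. Mapping the sector to a half-plane shows that the distance from $z_1$ to $z_2$ in $\mathcal D_1$ is $\frac{\pi}{2\omega}\log(4C_0\rho)$. The distance from $z_2$ to $\infty$ in $\mathcal D_2$ is a constant. Enlarging a domain decreases distances, so $e^D\lesssim\rho^{\pi/(2\omega)}\le\rho^{1+C\theta}$. Apply Lemma 5. ∎

## 3. The local PML problem

In Sections 3–5, unlabelled norms are $L^2$ norms. Let $I'$ be the centred cube of half-width $\frac12+\frac32a$.

**Lemma 7.** *Let $\lambda=\operatorname{Re}\mu$ be sufficiently large and $\operatorname{Im}\mu>0$ sufficiently small. Let $P=-\Delta_\gamma-\mu^2$ on $H^2\cap H^1_0(Q)$.*

*(a) $P$ is invertible, and $\|\nabla u\|+\lambda\|u\|\lesssim\|Pu\|$.*

*(b) Let $0<\eta<a/4$. Let $0\le\psi\le1$ vanish outside $S$ and equal $1$ on $(-b+\eta,b-\eta)^d$. Then, with $(-\Delta-\mu^2)^{-1}$ the resolvent on $\mathbb R^d$,*
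$$\|P^{-1}f-(-\Delta-\mu^2)^{-1}(\psi f)\|_{L^2(I')}\lesssim\lambda^{-1}(\log\lambda)^{d+1}(\eta+\lambda^{-1/p})^{1/2}\|f\|.$$

*Proof.* (a) Put $\Gamma=\prod\gamma_i$ and $\alpha_i=\gamma_i^{-2}$. The operator $\Gamma^{1/2}\Delta_\gamma\Gamma^{-1/2}$ equals $\sum\partial_i\alpha_i\partial_i$ plus a bounded potential. This potential and $\mu^2-\lambda^2$ can be absorbed. It therefore suffices to prove $\mathcal E\lesssim\|h\|$, where
$$h=-\sum_i\partial_i(\alpha_i\partial_iw)-\lambda^2w,\qquad\mathcal E=\|\nabla w\|+\lambda\|w\|.$$
We may assume $\|h\|\le\mathcal E$. The functions $\beta_i=-\operatorname{Im}\alpha_i$ are comparable to $g'(x_i)$. Hence $|\alpha_i-1|\lesssim\beta_i$, and $|\alpha_i'|\lesssim\beta_i^{1/2}$ because $p\ge3$. Define
$$X_0=\sum_i\|\beta_i^{1/2}\partial_iw\|^2,\qquad X_1=\sum_{i,l}\|\beta_i^{1/2}\partial_i\partial_lw\|^2 .$$

Testing with $w$ gives $X_0\le\|h\|\mathcal E/\lambda$ and $\lambda^2\|w\|^2\lesssim\|\nabla w\|^2+\|h\|\|w\|$. Testing with $-\Delta w$ gives
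$$\langle h,-\Delta w\rangle=\sum_{i,l}\int\alpha_i|\partial_i\partial_lw|^2+\sum_i\int\alpha_i'\,\partial_iw\,\partial_i^2\bar w-\lambda^2\|\nabla w\|^2,$$
as one checks on finite sine series and extends by density. The imaginary part gives $X_1\lesssim\|h\|\|\nabla^2w\|+\mathcal E^2$. The real part then gives $\|\nabla^2w\|\lesssim\lambda\mathcal E$. Thus $X_1\lesssim\lambda\|h\|\mathcal E+\mathcal E^2$.

Choose a real $m\in C_c^\infty(-b',b')$ with $m(t)=t$ near $[-b,b]$. Then $m'(x_i)\ge1-C\beta_i$. The operator $Z=\sum_l(m(x_l)\partial_l+\frac12m'(x_l))$ is skew-symmetric on $H^1(Q)$. Also $Zw\in H^1_0(Q)$, and
$$\partial_iZw=Z\partial_iw+m'(x_i)\partial_iw+\tfrac12m''(x_i)w.$$
Testing with $Zw$ and taking real parts gives
$$\|\nabla w\|^2\lesssim\|h\|\mathcal E+X_0+X_0^{1/2}(X_1^{1/2}+\mathcal E)+\mathcal E^2/\lambda .$$
The mixed term is at most $\lambda X_0+(X_1+\mathcal E^2)/\lambda$. Hence $\mathcal E^2\lesssim\|h\|\mathcal E+\mathcal E^2/\lambda$, which proves the estimate.

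The $\alpha_i$ lie in a sector of opening less than $\pi$. By Gårding's inequality the problem is therefore Fredholm of index zero. Weak solutions lie in $H^2$ by odd reflection, so $P$ is invertible.

(b) Let $\mathcal G(R)=\frac{\mathrm i}4(\mu/2\pi R)^{d/2-1}H^{(1)}_{d/2-1}(\mu R)$ be the fundamental solution, and put
$$R(x,y)^2=\sum_i(x_i+\mathrm ig(x_i)-y_i)^2.$$
For $\varphi\in L^2(I')$ of norm one, let $w(x)=\int\mathcal G(R(x,y))\varphi(y)\,dy$.

Let $|x|_\infty\ge b-\eta$ and let $y$ lie in a small fixed neighbourhood of $I'$. Then
$$\operatorname{Im}R^2=2\sum_i(x_i-y_i)g(x_i)\gtrsim\sum_i|g(x_i)|.$$
So $R$ lies in a compact subset of the closed first quadrant that excludes $0$, and $\operatorname{Im}R\gtrsim\sum|g(x_i)|$. By the Hankel asymptotics, $\mathcal G(R)$ is $\lambda^{(d-3)/2}e^{\mathrm i\lambda R}$ times a function whose derivatives of each order are bounded uniformly in $\mu$.

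We have $w=(-\Delta-\mu^2)^{-1}\varphi$ in $S$, and $Pw=\varphi$ in $Q$ by analyticity. Near $\partial Q$, both $w$ and $\nabla w$ are $O(e^{-c\lambda})$. Cutting off there and using (a) gives $\|P^{-1}\varphi-w\|\lesssim e^{-c\lambda}$. The operator $P$ is symmetric for the bilinear form $\int uv\,\Gamma$, and $\Gamma=1$ on $S$. By duality it remains to bound $w$ on $\{|x|_\infty\ge b-\eta\}$.

Put $\eta_1=(\lambda^{-1}\log^2\lambda)^{1/p}$. For $|x|_\infty>b+\eta_1$ the kernel is $O(\lambda^de^{-c\log^2\lambda})$, which is negligible. For $b-\eta\le|x|_\infty\le b+\eta_1$, insert a smooth cutoff in $y$. The kernel becomes
$$\lambda^{(d-3)/2}e^{\mathrm i\lambda|x-y|}q(x,y),\qquad|\partial_y^\alpha q|\lesssim(\log\lambda)^{2|\alpha|}.$$

Cover this region by $2d$ slabs of thickness $\eta+\eta_1$. Let $T$ be the operator with this kernel and with $x$ restricted to one hyperplane parallel to its slab. The hyperplane has distance $\gtrsim1$ from the support in $y$, so central projection from $y$ is bi-Lipschitz on its bounded part. Thus, for $x,x'$ in the hyperplane, the phase $|x-y|-|x'-y|$ has $y$-gradient $\gtrsim|x-x'|$. All its $y$-derivatives are $\lesssim|x-x'|$.

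After $d$ integrations by parts, the kernel of $TT^*$ is bounded by
$$C\lambda^{d-3}(\log\lambda)^{2d}(1+\lambda|x-x'|)^{-d}.$$
Schur's test gives $\|T\|\lesssim\lambda^{-1}(\log\lambda)^d$. Integrating across the slabs proves (b). ∎

## 4. The Schwarz method on a ray

Take $H=1$ and the decomposition of all of $\mathbb R^d$. Fix a line $x(t)=x_0+tv$ with $n_-/4\le|v|^2\le4n_+$. Write $\chi_j(t)=\chi_j(x(t))$, and let $t_j$ be the time at which the line enters $S_j$. Then
$$c\le t-t_j\le C\quad\text{whenever }x(t)\in I_j.\tag{4}$$
For $F\in L^2(\mathbb R)$ define
$$U(t)=\sum_j\chi_j(t)\int_{t_j}^tF .$$
This is the Schwarz preconditioner for $d/dt$. By (4), $\|U\|+\|U'\|\lesssim\|F\|$.

**Lemma 8.** *The following hold uniformly over all such lines.*

*(a) $\|F\|\lesssim\|U\|+\|U'\|$.*

*(b) $\|F\|\lesssim(1+z^{-2})\|U'+zF\|$ for $z>0$.*

*(c) There is a real function $\kappa$, depending only on the line and satisfying $c\le\kappa\le C$, such that*
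$$F=\kappa U+Y'+Z,\qquad\|Y\|+\|Y'\|\lesssim\|F\|,\qquad\|Z\|\lesssim\|U'\|.$$

*Proof.* Let $\Phi$ be any primitive of $F$, and put $T\Phi(t)=\sum_j\chi_j(t)\Phi(t_j)$. Then
$$U=\Phi-T\Phi,\qquad F=U'+\sum_j\chi_j'\,\Phi(t_j).\tag{5}$$
Here $T$ is the transition operator of a Markov chain that jumps backwards from $t$ to $t_j$ with probability $\chi_j(t)$.

*Renewal times.* After reflections, assume that all $v_i\ge0$. Call $t$ a *crossing of type $i$* if $v_i>0$ and $x_i(t)\in\mathbb Z-b$. Every $t_j$ is a crossing. Call a crossing $s$ of type $i$ a *renewal time* if $(s,s+3a/v_i]$ contains no crossing.

The chain cannot jump over such an $s$ from a crossing $t>s$. Indeed, write $x_i(s)=m-\frac12-2a$ with $m\in\mathbb Z$. Then $x_i(t)>m-\frac12+a$. So $\chi_j(t)>0$ forces $j_i\ge m$, and therefore $t_j\ge s$.

By (4), renewal times are at least $c$ apart. Now iterate the identity
$$\Phi(t)-\Phi(s)=U(t)+\sum_j\chi_j(t)\big(\Phi(t_j)-\Phi(s)\big).$$
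For each renewal time $s$ and each crossing $t>s$ this gives
$$\Phi(t)-\Phi(s)=\int U\,d\mu_{s,t},\tag{6}$$
where $\mu_{s,t}$ is a positive measure on $(s,t]$, independent of $F$, with mass between $1$ and $(t-s)/c$.

*Renewal times have bounded gaps.* For this paragraph rescale time so that $\max v_i=1$, and call type $i$ slow if $v_i<1/(2d)$. An interval of length $2d$ contains at most $d-1$ slow crossings. It therefore contains an interval $(\alpha,\alpha+2)$ free of them. Choose a crossing $s_0\in(\alpha,\alpha+1]$.

If $(\alpha,\alpha+2)$ contained no renewal time, we could successively choose crossings $s_0<s_1<\dots<s_d$ in it with $s_{l+1}-s_l\le6da$. Two of these would have the same type and be at most $6d^2a<1$ apart. This is impossible, since crossings of one type are at least $1$ apart.

(a) Given $t$, choose a renewal time $s\ge t-C'$ that precedes every $t_j$ with $x(t)\in I_j$. Since $\sum\chi_j'=0$, (5) and (6) give
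$$|F(t)|\lesssim|U'(t)|+\sup_{[t-C',t]}|U|.$$
Apply the one-dimensional Sobolev inequality and integrate in $t$.

(b) Put $\Psi=(1+z)\Phi-T\Phi$, so that $\Psi'=U'+zF$. Fix $t$ and choose the constant in $\Phi$ so that $\Psi(t)=0$. Since $\Phi$ grows at most like a square root, $\Phi=\sum_{m\ge0}(1+z)^{-m-1}T^m\Psi$ pointwise. By (4) and (5),
$$(1+z)|F(t)|\lesssim|\Psi'(t)|+\sum_{m\ge0}(1+z)^{-m-1}\int_{t-C(m+1)}^t|\Psi'|.$$
Apply Young's inequality and $\sum(m+1)(1+z)^{-m-1}=(1+z)/z^2$.

(c) Let $J=(s,s']$ lie between consecutive renewal times. On $J$ let $\kappa=\mu_{s,s'}(J)/|J|$, and let $Z$ be the mean of $F-\kappa U$ over $J$. By (6),
$$|J|\,|Z|=\Big|\int U\,d\mu_{s,s'}-\kappa\int_JU\Big|\lesssim\int_J|U'|,$$
because the two measures have the same bounded mass. Hence $\|Z\|\lesssim\|U'\|$. Let $Y$ be the primitive of $F-\kappa U-Z$ that vanishes at all renewal times. Since the gaps are bounded, $\|Y\|\lesssim\|Y'\|\lesssim\|F\|$. ∎

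## 5. Proof of Theorem 1

Rescale so that $H=1$. The wavenumber becomes $K=kH$, and the rescaled absorption satisfies $\|\sigma\|_\infty\le\theta$. Extend $n$ and $\sigma$ to $\mathbb R^d$ by even reflection. We work on $\mathbb R^d$ until Step 5. Put
$$L=\frac{\mathrm i}{2K}A=L_0+\frac\sigma2,\qquad L_0=\frac{\mathrm i}{2K}(-\Delta-K^2n).$$
The operator $L_0$ is skew-adjoint with domain $H^2$. For $f\in L^2$ let
$$u_j=\frac{2K}{\mathrm i}A_j^{-1}(f|_{Q_j}),\qquad u=\sum_j\chi_ju_j.$$
Since $Lu_j=f$ in $S_j$,
$$Bf=Lu=f+\sum_j[L,\chi_j]u_j.\tag{7}$$
Write $\|f\|_j=\|f\|_{L^2(Q_j)}$. In identities between functions, $O(t)$ denotes a term of $L^2$ norm at most $Ct$.

**Step 1: local solves.** Let $\varepsilon=\eta=K^{-1/12}$ and $\mu_j^2=K^2n(j)+2\mathrm iK\varepsilon$. The operator $A_j$ differs from the translate of $-\Delta_\gamma-\mu_j^2$ by a potential of size at most $CK\theta$. By Lemma 7(a) and a Neumann series, $A_j$ is invertible and
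$$\|u_j\|+K^{-1}\|\nabla u_j\|\lesssim\|f\|_j.\tag{8}$$
In particular $\|B\|\lesssim1$.

Choose $\psi$ in Lemma 7(b) with $|\nabla\psi|\lesssim1/\eta$, and let $\psi_j$ be its translates. Let $L^{(j)}$ be $L_0$ with $n$ frozen at $n(j)$. Since $\nu<\min(1/24,1/(2p))$, the same Neumann series and Lemma 7(b) give
$$\|u_j-\tilde u_j\|_{L^2(I_j')}\lesssim\theta\|f\|_j,\qquad\tilde u_j=(L^{(j)}+\varepsilon)^{-1}(\psi_jf).\tag{9}$$
Also $\|\tilde u_j\|\le\|f\|_j/\varepsilon$.

**Step 2: wave packets.** Let $r=K^{-1/3}$. Fix a real smooth $\phi$, supported in the unit ball, with $\|\phi\|=1$. Define
$$Ww(x,\xi)=(2\pi r)^{-d/2}\int w(y)\,\phi\Big(\frac{y-x}r\Big)e^{-\mathrm i\xi\cdot y}\,dy .$$
By Plancherel's theorem in $\xi$, the map $W:L^2(\mathbb R^d)\to L^2(\mathbb R^{2d})$ is an isometry, and
$$\|\partial_x^\alpha Ww\|\lesssim r^{-|\alpha|}\|w\|,\qquad\|W(mw)-m(x)Ww\|\le\sup_{|x-y|\le r}|m(x)-m(y)|\,\|w\|.\tag{10}$$
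Moreover $W(-\mathrm i\nabla w)=(\xi-\mathrm i\nabla_x)Ww$. Put
$$v=\xi/K,\qquad E(x,\xi)=\tfrac K2\big(|v|^2-n(x)\big),\qquad\mathcal L=v\cdot\nabla_x+\mathrm iE .$$
Then $WL_0w-\mathcal LWw=-\frac{\mathrm i}{2K}\Delta_xWw-\frac{\mathrm iK}2(W(nw)-nWw)$. Hence
$$\|WL_0w-\mathcal LWw\|\lesssim\theta\|w\|\qquad(w\in H^2).\tag{11}$$
For the frozen operators $L^{(j)}$ and $\mathcal L^{(j)}$, (11) holds with $K^{-1/3}$ in place of $\theta$.

**Step 3: reduction to rays.** Let $F=Wf$ and $\Xi=\{\xi:n_-/4\le|v|^2\le4n_+\}$. For $x\in I_j$ and $\xi\in\Xi$, let $\tau_j$ be the time at which $x-tv$ leaves $S_j$, and set
$$U_j(x,\xi)=\int_0^{\tau_j}\exp\Big(-\mathrm i\int_0^tE(x-sv,\xi)\,ds\Big)F(x-tv,\xi)\,dt .$$
Set $U_j=0$ for $\xi\notin\Xi$. Define
$$U=\sum_j\chi_jU_j,\qquad G=F+\sum_j(v\cdot\nabla\chi_j)U_j.$$
We claim that
$$\|Wu-U\|+\|WLu-G\|\lesssim\theta\|f\|.\tag{12}$$

Let $w_j=\zeta_ju_j$, where $\zeta_j$ is the translate of a fixed $\zeta\in C_c^\infty(S)$ equal to $1$ on $I'$. By (8), $\|w_j\|+K^{-1}\|\nabla w_j\|+\|L_0w_j\|\lesssim\|f\|_j$. Since
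$$[L,\chi_j]=K^{-1}\nabla\chi_j\cdot(-\mathrm i\nabla)-\tfrac{\mathrm i}{2K}\Delta\chi_j,$$
(10) gives
$$W(\chi_ju_j)=\chi_jWw_j+O(r\|f\|_j),\qquad W([L,\chi_j]u_j)=(v\cdot\nabla\chi_j)Ww_j+O(r\|f\|_j).$$
These errors are supported over $Q_j$, and the $Q_j$ have bounded overlap. By (7), it therefore suffices to prove
$$\|(1+|v|)(Ww_j-U_j)\|_{L^2(I_j\times\mathbb R^d)}\lesssim\theta\|f\|_j.\tag{13}$$

For $\xi\notin\Xi$ we have $|E|\gtrsim K(1+|v|)^2$, so
$$K(1+|v|)|Ww_j|\lesssim|\mathcal LWw_j|+|\nabla_xWw_j|.$$
By (10) and (11), this region contributes at most $C(Kr)^{-1}\|f\|_j$ to (13).

On $I_j\times\Xi$, (9) allows us to replace $Ww_j$ by $W\tilde u_j$. By (10) and the frozen form of (11),
$$(\mathcal L^{(j)}+\varepsilon)W\tilde u_j=\psi_jF+O\big((r/\eta+K^{-1/3}/\varepsilon)\|f\|_j\big).$$
Since $\|(\mathcal L^{(j)}+\varepsilon)^{-1}\|\le1/\varepsilon$, it follows that
$$W\tilde u_j=\int_0^\infty e^{-(\varepsilon+\mathrm iE(j,\xi))t}(\psi_jF)(x-tv,\xi)\,dt+O(K^{-1/6}\|f\|_j).$$
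For $x\in I_j$ this integral stops at $\tau_j\le C$. Its exponential differs from the one in $U_j$ by at most $C\theta$.

Moreover, $\psi_j(x-tv)=1$ on $[0,\tau_j]$ except on an interval of length at most $C\eta$. To see this, note that a coordinate of $x-tv-j$ that reaches modulus $b-\eta$ has moved by at least $a-\eta$ in bounded time. Its speed is therefore $\gtrsim1$, and it reaches modulus $b$ within a further time $C\eta$.

By Cauchy–Schwarz in $t$, the integral differs from $U_j$ by $O((\theta+\eta^{1/2})\|f\|_j)$ on $I_j\times\Xi$. This proves (13), and hence (12).

**Step 4: the resolvent inequalities.** For $\xi\in\Xi$, restrict to a line $x_0+tv$ and multiply by the unimodular factor $\exp(\mathrm i\int_0^tE)$. Then $\mathcal L$ becomes $d/dt$, and $(F,U,G)$ becomes the triple $(F,U,U')$ of Section 4. For $\xi\notin\Xi$ we have $U=0$ and $G=F$; there we set $\kappa=1$, $Y=0$ and $Z=F$.

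The construction in Lemma 8 is measurable in the line. Integrating over all lines and all $\xi$ gives
$$\|F\|\lesssim\|U\|+\|G\|,\qquad\|F\|\lesssim(1+z^{-2})\|G+zF\|\quad(z>0),$$
$$F=\kappa U+\mathcal LY+Z,\qquad\|Y\|+\|\mathcal LY\|\lesssim\|F\|,\qquad\|Z\|\lesssim\|G\|.\tag{14}$$
By (12), the second inequality gives (2). For small $\theta$ the first gives
$$\|f\|\lesssim\|u\|+\|Bf\|.\tag{15}$$

It remains to prove (3). The operator $\hat\kappa=W^*\kappa W$ is self-adjoint, with $c\le\hat\kappa\le C$. Let $y=W^*Y$. For $\varphi\in H^2$, integration by parts and (11) give
$$\langle W^*\mathcal LY,\varphi\rangle=-\langle Y,\mathcal LW\varphi\rangle=-\langle y,L_0\varphi\rangle+O(\theta\|Y\|\|\varphi\|).$$
Thus $y$ lies in the domain $H^2$ of $L_0^*$, and $L_0y=W^*\mathcal LY+O(\theta\|f\|)$. Apply $W^*$ to (14), and use (12) and $\|\sigma\|_\infty\le\theta$. We obtain the key decomposition
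$$f=\hat\kappa u+Ly+e,\qquad\|y\|\lesssim\|f\|,\qquad\|e\|\lesssim\|Bf\|+\theta\|f\|.\tag{16}$$

Let $\operatorname{Re}z>0$ with $|z|$ small, and let $h=(B+z)f=Lu+zf$. By (16), the corrected function $w=u+zy$ satisfies
$$(L+z\hat\kappa)w=h-ze+z^2\hat\kappa y .$$
The geometric-optics error now carries a factor $z$. We have $\operatorname{Re}\langle Lw,w\rangle\ge0$ and $\|Bf\|\le\|h\|+|z|\|f\|$. Pairing with $w$ therefore gives
$$(\operatorname{Re}z)\|w\|\lesssim\|h\|+|z|(\theta+|z|)\|f\|.$$
By (15), $\|f\|\lesssim\|w\|+\|h\|+|z|\|f\|$, and the last term can be absorbed. This proves (3).

**Step 5: return to the box.** Extend $f\in L^2(\Omega)$ by odd reflection to a periodic function. The decomposition is invariant under these reflections. So the local problems on $\mathbb R^d$ restrict to the well-posed local problems on $\Omega$.

The operators $M$ and $B$ on $\mathbb R^d$ are bounded and have finite propagation range. Apply (2), (3), (15) and $\|B\|\lesssim1$ to $f1_{(-R,R)^d}$, divide by $R^{d/2}$, and let $R\to\infty$. The same inequalities follow on $\Omega$. There $\|u\|\le\|L^{-1}\|\|Bf\|=(2\ell/H)\|Bf\|$, so (15) gives (1). Lemma 6(b) completes the proof. ∎

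## 6. Proof of Theorem 4

Put $\eta=\sigma_0$ in (a) and (c), and $\eta=s$ in (b). Let $\beta=1/(\eta\delta)$, so that $1/(k\delta)\le\beta$. Define
$$l=\frac{\mathrm i}ka_\Omega,\qquad l_j=\frac{\mathrm i}ka_{\Omega_j}+s(\cdot,\cdot)_{L^2(\Omega_j)}.$$
Then $\operatorname{Re}l(v,v)\ge0$, and
$$\operatorname{Re}l_j(v,v)\ge\eta\|v\|_{L^2}^2+\|v_T\|_{L^2}^2,\qquad\operatorname{Im}l_j(v,v)\ge ck^{-1}\|\mathsf dv\|_{L^2}^2-Ck\|v\|_{L^2}^2.$$
Hence, with $\omega=C'-\mathrm i\eta/k$ and $C'$ a large constant,
$$\eta\|v\|_{\Omega_j}^2\lesssim\operatorname{Re}\big(\omega\,l_j(v,v)\big).\tag{17}$$
In cases (a) and (c), (17) also holds for $l$, with the same $\omega$.

**A commutator identity.** Write $[\varphi]v$ for multiplication in $V(U)$ by a Lipschitz function $\varphi$. Then $[\varphi][\varphi']=[\varphi\varphi']$, and
$$\|[\varphi]v-\varphi v\|_U\lesssim k^{-1}\|\nabla\varphi\|_\infty\|v\|_{L^2(U)}.\tag{18}$$
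In the continuous case the left side vanishes. In the discrete case, subtract from $\varphi$ one of its values on an element $T$ of diameter $h_T$. Both terms then have $L^2(T)$ norm $\lesssim h_T\|\nabla\varphi\|_\infty\|v\|_{L^2(T)}$. Inverse and trace inequalities, with $h_T\lesssim1/k$, give (18). For $f\in V^*$ write $(\varphi f)(v)=f([\bar\varphi]v)$.

In (a) and (b), unlabelled norms are those of $V$ and $V^*$. Given $f$, let $u_j$ solve $l_j(u_j,v)=f([\chi_j]v)$ for all $v\in V(\Omega_j)$. Put
$$u=\sum_j[\chi_j]u_j,\qquad N^2=\sum_j\|u_j\|_{\Omega_j}^2,\qquad m=\sum_j\chi_j^2.$$
Then $Bf=l(u,\cdot)$ and $f(u)=\sum_jl_j(u_j,u_j)$. By (17) and (18),
$$\|u\|\lesssim(1+\beta)N,\qquad\eta N\lesssim(1+\beta)\|f\|.\tag{19}$$

Compare $l([\chi_j]u_j,v)+s([\chi_j]u_j,v)_{L^2}$ with $l_j(u_j,[\chi_j]v)=f([\chi_j^2]v)$. The weight $\chi_j$ vanishes on the artificial boundary. So the difference consists only of terms containing $\nabla\chi_j$ and errors of the form (18). Summing over $j$ gives
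$$Bf+su=mf+R,\qquad\|R\|\lesssim N/\delta.\tag{20}$$
Here $su$ acts through the $L^2$ inner product. In particular $\|B\|\le C_\beta$, where $C_\beta$ denotes constants depending on an upper bound for $\beta$.

For $\operatorname{Re}z\ge0$, let $h=(B+z)f$ and $q=1/(m+z)$. Then
$$f=q(h+su-R),\qquad\|[q]\|+\|[\bar q]\|\lesssim\frac{1+\beta}{1+|z|}.\tag{21}$$

**Proof of (a).** For $z>0$ we have $h(u)=l(u,u)+z\sum_jl_j(u_j,u_j)$. By (17), $\sigma_0(\|u\|^2+zN^2)\lesssim\|h\|\|u\|$. Hence $N\lesssim\|h\|/(\sigma_0\sqrt z)$. Now (20) and (21), with $s=0$, give $\|f\|\le C_\beta(1+z^{-1/2})\|h\|$. Apply Lemma 6(a). ∎

**Proof of (b).** By (19) and (20), $s\|u\|\lesssim\|f\|$ and $\|R\|\lesssim\beta\|f\|$. For small $\beta$, (21) therefore gives
$$\|f\|\lesssim\|h\|+s\|u\|_{L^2}.\tag{22}$$
Taking $z=0$ and using $\|u\|\le\ell\|Bf\|$ proves (1).

Let $\operatorname{Re}z>0$ and $t=\min(1,\operatorname{Re}z)$. Then
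$$\operatorname{Re}(zq)=\frac{m\operatorname{Re}z+|z|^2}{|m+z|^2}\gtrsim t.$$
Substitute (21) into $h(u)=l(u,u)+zf(u)$ and take real parts. Use (18) to replace $(u,[\bar q]u)_{L^2}$ by $\int q|u|^2$. This gives
$$ts\|u\|_{L^2}^2\lesssim\big(\|h\|+\beta\min(1,|z|)\|f\|\big)\|u\|.$$
Multiply by $s$, and use $s\|u\|\lesssim\|f\|$ and (22). If $\|h\|\le\|f\|$ we obtain
$$t\|f\|\lesssim\|h\|+\beta\min(1,|z|)\|f\|,$$
and otherwise this inequality is trivial. It implies (2) and (3) with $\theta=\beta$. Apply Lemma 6(b). ∎

**Proof of (c).** Unlabelled norms are now $L^2$ norms. Let $u_j=A_j^{-1}(f|_{\Omega_j})$ and $u=\sum\chi_ju_j$. Then
$$Bf=f+\sum_j[A,\chi_j]u_j,\qquad|[A,\chi_j]w|\lesssim\frac{k(1+\beta)}\delta\big(|w|+k^{-1}|\nabla w|\big).\tag{23}$$
Together with (17), this gives $\|B\|\le C_\beta$.

Let $z>0$, $h=(B+z)f$, $q=1/(1+z)$ and $w_j=u+zu_j$. Then $Aw_j=h$ in $\Omega_j$, and $\sum\chi_jw_j=(1+z)u$. Near an end of $\Omega_j$ lying inside a neighbour $\Omega_i$ we have $\chi_i=1$. There $w_j-qw_i=zu_j$, which satisfies the homogeneous impedance condition on that end.

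Define a pointwise Hermitian form on $w=(w_j)$. Where only $\Omega_j$ is present, let $\mathcal Q(w)=|w_j|^2$. On $\Omega_i\cap\Omega_j$ let
$$\mathcal Q(w)=|w_i|^2+\frac{|w_j-qw_i|^2}{1-q^2}=|w_j|^2+\frac{|w_i-qw_j|^2}{1-q^2}.$$
Apply Green's formula, for the associated sesquilinear form, on each slab between consecutive ends. At an end of $\Omega_j$ inside $\Omega_i$, use the first expression for $\mathcal Q$. The terms in $w_i$ from the two sides cancel, and only the impedance term of $zu_j$ remains. Thus
$$\frac{\mathrm i}k\int\mathcal Q(Aw,w)=\frac{\mathrm i}k\int\big(\mathcal Q(\nabla w)-k^2n\,\mathcal Q(w)\big)+\int\sigma\,\mathcal Q(w)+\Theta,$$
where $\Theta\ge0$ collects the boundary terms.

On an overlap, $\mathcal Q(Aw)=2|h|^2/(1+q)\le2|h|^2$. Multiplying by $\omega$ as in (17) and using Cauchy–Schwarz gives
$$\int\big(k^{-2}\mathcal Q(\nabla w)+\mathcal Q(w)\big)\lesssim\frac{\|h\|^2}{(k\sigma_0)^2}.$$
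Also on an overlap,
$$z^2|u_j-u_i|^2=|w_j-w_i|^2\lesssim(1-q)\,\mathcal Q(w)\le z\,\mathcal Q(w),$$
and the same holds for gradients.

The commutator sum in (23) equals $[A,\chi_j](u_j-u_i)$ on that overlap, and it vanishes outside the overlaps. Its norm is therefore at most $C_\beta z^{-1/2}\|h\|$. Hence $\|f\|\le C_\beta(1+z^{-1/2})\|h\|$, and Lemma 6(a) applies. ∎

## References

1. N. Bootland, V. Dolean, A. Kyriakis, J. Pestana, *Analysis of parallel Schwarz algorithms for time-harmonic problems using block Toeplitz matrices*, arXiv:2006.08801.
2. V. Dolean, A. Tonnoir, P.-H. Tournier, *Modal analysis of a domain decomposition method for Maxwell's equations in a waveguide*, arXiv:2502.15548.
3. I. G. Graham, E. A. Spence, J. Zou, *Domain decomposition with local impedance conditions for the Helmholtz equation with absorption*, SIAM J. Numer. Anal. 58 (2020); arXiv:1806.03731.
4. S. Gong, I. G. Graham, E. A. Spence, *Domain decomposition preconditioners for high-order discretisations of the heterogeneous Helmholtz equation*, arXiv:2004.03996.
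5. M. J. Gander, I. G. Graham, E. A. Spence, *Applying GMRES to the Helmholtz equation with shifted Laplacian preconditioning: what is the largest shift for which wavenumber-independent convergence is guaranteed?*, Numer. Math. 131 (2015).
6. S. Gong, M. J. Gander, I. G. Graham, D. Lafontaine, E. A. Spence, *Convergence of parallel overlapping domain decomposition methods for the Helmholtz equation*, arXiv:2106.05218.
7. Z. Chen, X. Xiang, *A source transfer domain decomposition method for Helmholtz equations in unbounded domain*, SIAM J. Numer. Anal. 51 (2013).
8. W. Leng, L. Ju, *An additive overlapping domain decomposition method for the Helmholtz equation*, SIAM J. Sci. Comput. 41 (2019).
9. J. Galkowski, S. Gong, I. G. Graham, D. Lafontaine, E. A. Spence, *Convergence of overlapping domain decomposition methods with PML transmission conditions applied to nontrapping Helmholtz problems*, arXiv:2404.02156.
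10. Y. Xie, S. Gong, I. G. Graham, E. A. Spence, C.-S. Zhang, *Massively parallel Schwarz methods for the high frequency Helmholtz equation*, arXiv:2602.00735.
11. Y. Xie, Y. Yu, S. Gong, I. G. Graham, C.-S. Zhang, *Massively parallel Schwarz methods for the high-frequency Helmholtz equation with $O(k)$ convergence*, arXiv:2611.01075.
12. J. Galkowski, E. A. Spence, P.-H. Tournier, *Two-level hybrid Schwarz preconditioners with preasymptotic piecewise-polynomial coarse spaces for the high-frequency Helmholtz equation*, arXiv:2610.11774.
13. J. Rauch, M. Taylor, *Exponential decay of solutions to hyperbolic equations in bounded domains*, Indiana Univ. Math. J. 24 (1974).
14. T. A. Driscoll, K.-C. Toh, L. N. Trefethen, *From potential theory to matrix iterations in six steps*, SIAM Rev. 40 (1998).
15. A. Hannukainen, *Convergence analysis of GMRES for the Helmholtz equation via pseudospectrum*, arXiv:1505.08072.
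16. M. Crouzeix, A. Greenbaum, *Spectral sets: numerical range and beyond*, SIAM J. Matrix Anal. Appl. 40 (2019); arXiv:1803.10904.
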